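\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\ee}{\bm{e}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ww}{\bm{w}}
\newcommand{\kk}{\bm{k}}
\newcommand{\kl}{\tilde{\bm{k}}}
\newcommand{\udf}{\bm{\varphi_u}}
\newcommand{\Ind}{\mathbf{1}}

\begin{document}

\title[Bidemocratic bases with large unconditionality parameters]{A short construction of bidemocratic bases with large unconditionality parameters}
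\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena and Berasategui proved that a separable Banach space with a suitably regular complemented symmetric subspace has a squeeze-symmetric, or even bidemocratic, basis which is not quasi-greedy and whose unconditionality parameters grow like $\log m$. We give a short proof of their theorem. The basis and its dual are written down explicitly as perturbations of the unit vector system, and the estimates come from the triangle inequality. The same formulas show that every infinite-dimensional separable Banach space has an $M$-bounded total basis whose unconditionality parameters grow linearly.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Thresholding Greedy Algorithm approximates a vector by keeping its $m$ largest coefficients with respect to a basis. For squeeze-symmetric bases, and in particular for bidemocratic ones, the worst ratio between the resulting error and the best $m$-term error has the order of the unconditionality parameter $\kk_m$ (see \cite{AAB2022}). One therefore wants to know how fast these parameters can grow.

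Quasi-greedy bases of Banach spaces satisfy $\kk_m\lesssim\log(1+m)$ \cite{DKK2003}. In superreflexive spaces the logarithm can be replaced with a power of it of exponent less than one \cite{AAGHR2015}. The logarithmic bound extends to the wider class of truncation quasi-greedy bases, which contains the squeeze-symmetric ones, and it was asked in \cite{AABBL2022} whether the superreflexive improvement extends too. Albiac, Ansorena and Berasategui \cite{AAB2023} showed that it does not. Their main result, \cite[Theorem~5.4]{AAB2023}, starts from a separable Banach space with a complemented symmetric sequence space whose fundamental function has the lower regularity property. It provides a squeeze-symmetric basis with an equivalent fundamental function, which is not quasi-greedy and has $\kk_m\approx\log(1+m)$. The basis is bidemocratic if the upper regularity property also holds, as it does for $\ell_2$.

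The only proof we know of is the original one. It extends the method of Dilworth, Kalton and Kutzarova \cite{DKK2003} (the DKK method) to systems that need not be Schauder bases or semi-normalized. It then builds an auxiliary basis that is not $M$-bounded, applies the method twice, and identifies the resulting space and its dual basis. The Lorentz space embeddings are obtained by adapting the arguments of \cite{AADK2019}.

In this note we prove the theorem in a single step (Theorem~\ref{thm:main}), including the totality of the basis and the subsymmetric case, which appear in \cite[Corollary~5.5]{AAB2023}. Let $(\Lambda_n)$ be the fundamental function of the unit vector system $(\ee_n)$. We first observe that \emph{every} basis $(\xx_n)$ with
\[
\norm{\xx_n-\ee_n}\lesssim\frac{\Lambda_n}{n},\qquad
\norm{\xx_n^*-\ee_n^*}\lesssim\frac{1}{\Lambda_n}
\]
has all the required regularity. These tolerances leave a lot of room. If $\uu_j$ is the sum of $\ee_n/\Lambda_n$ over $2^j$ consecutive dyadic intervals, they allow us to exchange $\uu_j$ for a vector of norm about $2^j$. We exchange $\uu_{2j-1}$ for a long multiple of $\uu_j$, and $\uu_{2j}$ for the same multiple plus the $j$th vector of a basis of the complementary subspace. This one move absorbs the complement and makes the basis as conditional as it can be. It requires no auxiliary spaces, no bound for averaging projections, and no description of the dual space. Beyond standard facts, the only outside ingredient is the Ovsepian--Pe{\l}czy\'nski theorem, which \cite{AAB2023} also uses.

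Several of the ideas have precedents. Replacing block averages with other vectors is the principle of the DKK method, and pairs of long, nearly parallel vectors are the source of conditionality in \cite[Section~4]{AAB2023}. Harmonically weighted functionals go back to the conditional quasi-greedy basis of Konyagin and Temlyakov \cite{KoTe1999}. In \cite[Section~3]{AABBL2023}, bidemocratic bases that are not quasi-greedy are obtained by adding small multiples of a fixed vector to the terms of a given basis, and are tested on vectors with coefficients $\pm1/\Lambda_n$, as ours will be. What we add is the use of perturbations of both the vectors and the functionals, and the choice of blocks and replacements that lets one exchange suffice.

\section{Background and terminology}

\noindent Spaces are real or complex. We write $\lesssim$ and $\approx$ for inequalities and equivalences up to constants independent of the indices and vectors involved. As in \cite{AAB2023}, a \emph{basis} of a Banach space $\XX$ is a sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span that admits biorthogonal functionals $\XB^*=(\xx_n^*)_{n=1}^\infty$ in $\XX^*$. It need not be a Schauder basis. It is \emph{total} if $\XB^*$ separates the points of $\XX$, and \emph{$M$-bounded} if $\sup_n\norm{\xx_n}\norm{\xx_n^*}<\infty$.

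\begin{theorem}[Ovsepian--Pe{\l}czy\'nski \cite{OP1975}]\label{thm:OP}
Every infinite-dimensional separable Banach space has a normalized $M$-bounded total basis.
\end{theorem}

For a finite set $A\subseteq\NN$ and scalars $\varepsilon=(\varepsilon_n)$ of modulus one, put
\[
\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n,\qquad
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n .
\]
The \emph{unconditionality parameters} of $\XB$ and their localized versions are
\[
\kk_m=\sup_{\abs{A}\le m}\norm{S_A},\qquad
\kl_m=\sup_{A}\norm{S_A|_{\operatorname{span}(\xx_1,\dots,\xx_m)}}.
\]
Thus $1\le\kl_m\le\kk_m$. A finite set $A$ is a \emph{greedy set} of $f$ if $\abs{\xx_n^*(f)}\ge\abs{\xx_k^*(f)}$ for all $n\in A$ and $k\notin A$. The basis is \emph{quasi-greedy} if $\norm{S_A(f)}\lesssim\norm{f}$ whenever $A$ is a greedy set of $f$. It is \emph{bidemocratic} if
\[
\udf[\XB](m)\,\udf[\XB^*](m)\lesssim m,\quad\text{where}\quad
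\udf[\XB](m)=\sup_{\abs{A}\le m}\Bigl\lVert\sum_{n\in A}\xx_n\Bigr\rVert.
\]

A \emph{subsymmetric sequence space} is a Banach space $\Sym$ in which the unit vectors $(\ee_n)_{n=1}^\infty$ form a Schauder basis and
\[
\Bigl\lVert\sum_n\varepsilon_na_n\ee_{\pi(n)}\Bigr\rVert=\Bigl\lVert\sum_n a_n\ee_n\Bigr\rVert,\qquad (a_n)\in c_{00},
\]
for all unimodular $\varepsilon$ and all increasing $\pi\colon\NN\to\NN$. Every Banach space with a symmetric or subsymmetric basis has this form after a renorming (see \cite{Ansorena2018}). The \emph{fundamental function} of $\Sym$ is $\Lambda_m=\norm{\ee_1+\dots+\ee_m}$. The next two lemmas are well known (cf.\ \cite[Section~3.a]{LT1977} and \cite{DKKT2003}), and we include their proofs for completeness.

\begin{lemma}\label{lem:sub}
In a subsymmetric sequence space, $(\Lambda_m)$ is nondecreasing, $(\Lambda_m/m)$ is nonincreasing, and whenever $\abs{A}=m$,
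\begin{equation}\label{eq:sub}
\Bigl\lVert\sum_{n\in A}a_n\ee_n\Bigr\rVert\le\Lambda_m\max_{n\in A}\abs{a_n},\qquad
\sum_{n\in A}\abs{\ee_n^*(f)}\le\frac{2m}{\Lambda_m}\norm{f}.
\end{equation}
\end{lemma}

\begin{proof}
By convexity, the norm increases with the moduli of the coefficients. This gives the monotonicity of $(\Lambda_m)$ and the first inequality. Adding up the vectors obtained by deleting one term from $\ee_1+\dots+\ee_{m+1}$ gives $m\Lambda_{m+1}\le(m+1)\Lambda_m$. For the second inequality we may assume that $A=\{1,\dots,m\}$ and $f=\sum_{n=1}^ma_n\ee_n$ with $a_n\ge0$. A cyclic shift of these coefficients yields a sum of translates of two portions of $f$, so it has norm at most $2\norm{f}$. The $m$ cyclic shifts add up to $(\sum_na_n)(\ee_1+\dots+\ee_m)$.
\end{proof}

A positive sequence $(\Gamma_m)$ has the \emph{lower regularity property} (LRP) if there is an integer $b\ge2$ with $2\Gamma_m\le\Gamma_{bm}$ for all $m$. It has the \emph{upper regularity property} (URP) if $(m/\Gamma_m)$ has the LRP. Iterating the inequality shows that both properties pass to equivalent sequences, so they are unaffected by renormings.

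\begin{lemma}\label{lem:Dini}
If $(\Gamma_m)$ is nondecreasing and has the LRP, then
\[
\sum_{n=1}^m\frac{\Gamma_n}{n}\lesssim\Gamma_m,\qquad m\in\NN.
\]
\end{lemma}

\begin{proof}
For $k\ge0$ there are at most $mb^{-k}$ integers $n$ with $mb^{-k-1}<n\le mb^{-k}$. Each satisfies $\Gamma_n\le2^{-k}\Gamma_m$ and $1/n<b^{k+1}/m$. Together they contribute at most $2^{-k}b\,\Gamma_m$ to the sum.
\end{proof}

A basis $\XB$ of $\XX$ is \emph{squeeze-symmetric} if there are symmetric quasi-Banach sequence spaces $\Sym_1$ and $\Sym_2$, with equivalent fundamental functions, such that $(a_n)\mapsto\sum_na_n\xx_n$ is bounded from $\Sym_1$ into $\XX$ and $f\mapsto(\xx_n^*(f))$ is bounded from $\XX$ into $\Sym_2$. We will use Lorentz spaces in these roles. Let
\[
a_m^\downarrow=\sup_{\abs{A}=m}\min_{n\in A}\abs{a_n}
\]
denote the nonincreasing rearrangement of $(a_n)$. Given a nonincreasing positive weight $\ww=(w_n)$, put $s_m=w_1+\dots+w_m$. Let $d_1(\ww)$ and $d_\infty^0(\ww)$ be the completions of $c_{00}$ under $\sum_ma_m^\downarrow w_m$ and $\sup_ma_m^\downarrow s_m$, respectively. Both are symmetric quasi-Banach sequence spaces with fundamental function $(s_m)$.

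\section{Perturbations of a subsymmetric basis}

\noindent In this section $\XX=\Sym\oplus\YY$, with the maximum norm, where $\Sym$ is a subsymmetric sequence space and $\YY$ is a Banach space. We extend each $\ee_n^*$ by zero on $\YY$, so that \eqref{eq:sub} holds for all $f\in\XX$.

\begin{proposition}\label{prop:stable}
Suppose that $(\Lambda_m)$ has the LRP. Let $\XB$ be a basis of $\XX$ such that, for some constant $C$,
\begin{equation}\label{eq:close}
\norm{\xx_n-\ee_n}\le C\frac{\Lambda_n}{n},\qquad
\norm{\xx_n^*-\ee_n^*}\le\frac{C}{\Lambda_n},\qquad n\in\NN.
\end{equation}
Then $\XB$ is squeeze-symmetric, $\udf[\XB](m)\approx\Lambda_m$, and $\kk_m\lesssim\log(1+m)$. If $(\Lambda_m)$ also has the URP, then $\XB$ is bidemocratic.
\end{proposition}

\begin{proof}
Put $w_n=\Lambda_n/n$. By Lemmas~\ref{lem:sub} and~\ref{lem:Dini}, this weight is nonincreasing and $\Lambda_m\le s_m\lesssim\Lambda_m$. If $\abs{A}=m$, then
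\begin{equation}\label{eq:upper}
\norm{\Ind_{\varepsilon,A}}\le\Lambda_m+C\sum_{n\in A}w_n\le(1+C)s_m .
\end{equation}
Given $(a_n)\in c_{00}$, we have $\sum_na_n\xx_n=\sum_m(a_m^\downarrow-a_{m+1}^\downarrow)\Ind_{\varepsilon,A_m}$, where $\varepsilon_n$ is the sign of $a_n$ and $A_m$ indexes the $m$ largest coefficients. Summation by parts gives
\begin{equation}\label{eq:series}
\Bigl\lVert\sum_na_n\xx_n\Bigr\rVert\le(1+C)\sum_ma_m^\downarrow w_m .
\end{equation}

Now let $\norm{f}\le1$ and $c_n=\xx_n^*(f)$. Given $A$ with $\abs{A}=m$, let $B$ consist of its $r=\lceil m/2\rceil$ greatest elements. Each of them is at least $r$, so \eqref{eq:close} and \eqref{eq:sub} give
\[
\min_{n\in A}\abs{c_n}\le\frac1r\sum_{n\in B}\Bigl(\abs{\ee_n^*(f)}+\frac{C}{\Lambda_n}\Bigr)\le\frac{2+C}{\Lambda_r}.
\]
Since $\Lambda_m\le2\Lambda_r$, we conclude that
\begin{equation}\label{eq:coef}
c_m^\downarrow\le\frac{4+2C}{\Lambda_m},\qquad m\in\NN.
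\end{equation}

By density, \eqref{eq:series} and \eqref{eq:coef} squeeze $\XB$ between $d_1(\ww)$ and $d_\infty^0(\ww)$. Applying \eqref{eq:coef} to $\Ind_{\varepsilon,A}/\norm{\Ind_{\varepsilon,A}}$ gives $\norm{\Ind_{\varepsilon,A}}\gtrsim\Lambda_{\abs{A}}$, which together with \eqref{eq:upper} yields $\udf[\XB](m)\approx\Lambda_m$. Finally, if $\norm{f}\le1$ and $\abs{A}\le m$, then \eqref{eq:series} and \eqref{eq:coef} give
\[
\norm{S_A(f)}\lesssim\sum_{k=1}^m\frac{w_k}{\Lambda_k}=\sum_{k=1}^m\frac1k,
\qquad
\Bigl\lvert\sum_{n\in A}\xx_n^*(f)\Bigr\rvert\lesssim\sum_{k=1}^m\frac{1}{\Lambda_k}.
\]
The first estimate shows that $\kk_m\lesssim\log(1+m)$. Under the URP, the second estimate and Lemma~\ref{lem:Dini} with $\Gamma_m=m/\Lambda_m$ show that $\udf[\XB^*](m)\lesssim m/\Lambda_m$.
\end{proof}

\section{Exchanging blocks in a total basis}

\noindent The construction itself is linear algebra and makes no use of symmetry.

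\begin{proposition}\label{prop:exchange}
Let a total basis of a Banach space $\XX$ be split into two sequences $(\ee_n)_{n=1}^\infty$ and $(\yy_j)_{j=1}^\infty$, with $\norm{\yy_j}=1$ and $\norm{\yy_j^*}\lesssim1$. Let $(\sigma_j)_{j=1}^\infty$ be a partition of $\NN$ into finite sets, and suppose that
\[
\uu_j=\sum_{n\in\sigma_j}\beta_n\ee_n\quad\text{and}\quad\uu_j^*=\sum_{n\in\sigma_j}\alpha_n\ee_n^*
\]
satisfy
\begin{equation}\label{eq:blocks}
\uu_j^*(\uu_j)=1,\qquad\norm{\uu_j}\lesssim2^j,\qquad\lVert\uu_j^*\rVert\lesssim1,\qquad j\in\NN.
\end{equation}
Then $\XX$ has a total basis $(\xx_n)_{n=1}^\infty$ such that
\begin{equation}\label{eq:size}
\norm{\xx_n-\ee_n}\lesssim2^j\abs{\alpha_n},\qquad\norm{\xx_n^*-\ee_n^*}\lesssim\abs{\beta_n},\qquad n\in\sigma_j,\ j\in\NN,
\end{equation}
and such that the vectors $\vv_j=\sum_{n\in\sigma_j}\beta_n\xx_n$ satisfy
\begin{equation}\label{eq:pair}
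\norm{\vv_{2j-1}}=4^j,\qquad\norm{\vv_{2j}-\vv_{2j-1}}=1,\qquad j\in\NN.
\end{equation}
\end{proposition}

\begin{proof}
We define the vectors $\vv_j$ first. With $t_j=4^j/\norm{\uu_j}$, set
\begin{align*}
\vv_{2j-1}&=t_j\uu_j, & \vv_{2j-1}^*&=t_j^{-1}\uu_j^*-\yy_j^*,\\
\vv_{2j}&=t_j\uu_j+\yy_j, & \vv_{2j}^*&=\yy_j^*.
\end{align*}
This system is biorthogonal and satisfies \eqref{eq:pair}, $\norm{\vv_j}\le2^{j+1}$ and $\lVert\vv_j^*\rVert\lesssim1$. For $n\in\sigma_j$ put
\[
\xx_n=\ee_n+\alpha_n(\vv_j-\uu_j),\qquad
\xx_n^*=\ee_n^*+\beta_n(\vv_j^*-\uu_j^*).
\]
Then \eqref{eq:size} is immediate.

To check biorthogonality, take $n\in\sigma_j$ and $k\in\sigma_i$. The vector $\ee_n-\alpha_n\uu_j$ is annihilated by every $\uu_l^*$ and every $\yy_l^*$, hence by every $\vv_l^*$. Likewise, $\ee_k^*-\beta_k\uu_i^*$ annihilates every $\uu_l$ and every $\yy_l$, hence every $\vv_l$. Therefore
\[
\xx_k^*(\xx_n)=\ee_k^*(\ee_n-\alpha_n\uu_j)+\alpha_n\beta_k\,\vv_i^*(\vv_j)=\delta_{k,n},
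\]
because $\ee_k^*(\uu_j)=\beta_k\delta_{i,j}$.

Since $\sum_{n\in\sigma_j}\alpha_n\beta_n=\uu_j^*(\uu_j)=1$, we have
\[
\sum_{n\in\sigma_j}\beta_n\xx_n=\vv_j,\qquad\sum_{n\in\sigma_j}\alpha_n\xx_n^*=\vv_j^*.
\]
So the linear span of $(\xx_n)$ contains every $\vv_j$, hence every $\uu_j$ and $\yy_j$, hence every $\ee_n$. In the same way, the linear span of $(\xx_n^*)$ contains every $\yy_j^*$ and $\ee_n^*$. Thus $(\xx_n)$ is a total basis of $\XX$.
\end{proof}

\section{Bases with large unconditionality parameters}

\noindent It remains to choose the blocks. We take for $\uu_j^*$ a logarithmic mean over $2^j$ dyadic intervals.

\begin{theorem}[{cf.\ \cite[Theorem~5.4]{AAB2023}}]\label{thm:main}
Let $\Sym$ be a symmetric or subsymmetric sequence space whose fundamental function $(\Lambda_m)$ has the LRP. Let $\XX$ be a separable Banach space with a complemented subspace isomorphic to $\Sym$. Then $\XX$ has a total squeeze-symmetric basis $\XB$ which is not quasi-greedy and satisfies
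\[
\udf[\XB](m)\approx\Lambda_m,\qquad\kl_m\approx\kk_m\approx\log(1+m),\qquad m\in\NN.
\]
If $(\Lambda_m)$ also has the URP, then $\XB$ is bidemocratic.
\end{theorem}

\begin{proof}
The conclusions are invariant under isomorphisms, and separating odd and even coordinates shows that $\Sym\simeq\Sym\oplus\Sym$. So we may assume that $\XX=\Sym\oplus\YY$ with $\YY$ infinite-dimensional. Theorem~\ref{thm:OP} provides a normalized $M$-bounded total basis $(\yy_j)$ of $\YY$. Together with $(\ee_n)$, it forms a total basis of $\XX$.

Put $N_j=4^{2^j-1}$ for $j\ge0$. For $j\in\NN$ let
\[
\sigma_j=\{n\colon N_{j-1}\le n<N_j\},\qquad H_j=\sum_{n\in\sigma_j}\frac1n,
\]
and for $n\in\sigma_j$ let
\[
\beta_n=\frac{1}{\Lambda_n},\qquad\alpha_n=\frac{\Lambda_n}{nH_j}.
\]
The set $\sigma_j$ is the disjoint union of $2^j$ intervals of the form $I=\{r,\dots,2r-1\}$. On each of them, using Lemma~\ref{lem:sub},
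\[
\sum_{n\in I}\frac1n\ge\frac12,\qquad
\Bigl\lVert\sum_{n\in I}\frac{\ee_n}{\Lambda_n}\Bigr\rVert\le\frac{\Lambda_r}{\Lambda_r}=1,\qquad
\Bigl\lVert\sum_{n\in I}\frac{\Lambda_n}{n}\ee_n^*\Bigr\rVert\le\frac{\Lambda_r}{r}\cdot\frac{2r}{\Lambda_r}=2 .
\]
Hence $H_j\ge2^{j-1}$, $\norm{\uu_j}\le2^j$ and $\lVert\uu_j^*\rVert\le4$. Also $\uu_j^*(\uu_j)=1$, so \eqref{eq:blocks} holds. Let $\XB$ be the total basis given by Proposition~\ref{prop:exchange}. Since $2^j\alpha_n\le2\Lambda_n/n$ for $n\in\sigma_j$, the estimates \eqref{eq:size} imply \eqref{eq:close}. Proposition~\ref{prop:stable} now gives every assertion except the failure of quasi-greediness and the lower bound for $\kl_m$.

For these, consider the unit vector
\[
f_j=\vv_{2j}-\vv_{2j-1}=\sum_{n\in\sigma_{2j}}\frac{\xx_n}{\Lambda_n}-\sum_{n\in\sigma_{2j-1}}\frac{\xx_n}{\Lambda_n}.
\]
As $(\Lambda_n)$ is nondecreasing, $\sigma_{2j-1}$ is a greedy set of $f_j$. By \eqref{eq:pair},
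\[
\norm{S_{\sigma_{2j-1}}(f_j)}=\norm{\vv_{2j-1}}=4^j .
\]
Thus $\XB$ is not quasi-greedy, and $\kl_m\ge4^j$ whenever $m\ge N_{2j}$. The latter is trivially true for $j=0$ too. Given $m$, choose $j\ge0$ with $N_{2j}\le m<N_{2j+2}$. Then
\[
\log_4(1+m)\le\log_4N_{2j+2}<4^{j+1}\le4\,\kl_m .\qedhere
\]
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary~5.5]{AAB2023}}]
Let $\XX$ be a separable Banach space with a complemented subsymmetric sequence space. If $\XX$ has nontrivial cotype, then it has a total squeeze-symmetric basis which is not quasi-greedy and satisfies $\kl_m\approx\log(1+m)$. If $\XX$ has nontrivial type, as $\ell_2$ does, then the basis can be taken bidemocratic.
\end{corollary}

\begin{proof}
By \cite[Proposition~4.1]{DKKT2003}, the fundamental function of a subsymmetric sequence space has the LRP if the space has nontrivial cotype, and has both the LRP and the URP if it has nontrivial type. Apply Theorem~\ref{thm:main}.
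\end{proof}

Using arithmetic means instead of logarithmic ones, we can also remove the hypothesis of a complemented symmetric subspace from \cite[Corollary~5.3]{AAB2023}.

\begin{corollary}
Every infinite-dimensional separable Banach space has an $M$-bounded total basis with $\kl_m\approx\kk_m\approx m$ for $m\in\NN$.
\end{corollary}

\begin{proof}
Split the basis of Theorem~\ref{thm:OP} into its odd and even terms. Apply Proposition~\ref{prop:exchange} with $\sigma_j=\{2^{j-1},\dots,2^j-1\}$, and with $\beta_n=1$ and $\alpha_n=2^{1-j}$ for $n\in\sigma_j$. Condition \eqref{eq:blocks} follows from the triangle inequality. By \eqref{eq:size}, both $(\xx_n)$ and $(\xx_n^*)$ are bounded, so the basis is $M$-bounded and $\kk_m\lesssim m$. By \eqref{eq:pair}, $\kl_m\ge4^j$ whenever $m\ge4^j$, so $\kl_m\ge m/4$.
\end{proof}

\end{document}
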